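\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,mathtools}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[linesnumbered,ruled,vlined]{algorithm2e}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\setlist{nosep,topsep=1ex}

\newcommand{\eps}{\epsilon}
\newcommand{\Ex}{\operatorname*{\mathbf{E}}}
\newcommand{\rebu}{\textsc{Rebuild}}

\title{Memory Reallocation without Sunflowers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \emph{Memory Reallocation problem}, objects of various sizes arrive and depart online. Each must be stored contiguously in a memory that is at most a $1-\eps$ fraction full. The \emph{overhead} of an update is the total size of the objects it moves, relative to the size of the object that arrives or departs. Jin (2026) used the improved sunflower lemma to obtain a resizable allocator with worst-case expected overhead $O(\log^4\eps^{-1}\cdot(\log\log\eps^{-1})^2)$.

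We give a short, self-contained proof of this theorem, with the slightly better bound $O(\log^4\eps^{-1})$. In place of the sunflower lemma we use an elementary fact: when a random subset is conditioned on its most likely sum, no element becomes much more likely to appear. This fact applies to objects of all magnitudes at once, which also simplifies the allocator and its analysis.
\end{abstract}

\section{Introduction}

Suppose that \textbf{\emph{objects}} are inserted into and deleted from an initially empty memory of $M$ slots. An object $x$ has a positive integer \textbf{\emph{size}} $\mu(x)$. While $x$ is \textbf{\emph{live}}, an online \textbf{\emph{allocator}} must reserve $\mu(x)$ consecutive slots for it alone. The sequence of \textbf{\emph{updates}} (insertions and deletions) has \textbf{\emph{load factor}} $1-\eps$ if the total live size $V$ never exceeds $(1-\eps)M$. If objects cannot be moved, fragmentation limits the achievable load factor to $O(1/\log M)$ \cite{Robson,LNO,BCFKKW}.

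\paragraph*{Memory Reallocation.}
To support load factors close to $1$, we let the allocator move objects. The \textbf{\emph{cost}} of inserting or deleting $x$ is $\mu(x)$ plus the total size of the other objects that change location. The \textbf{\emph{overhead}} is the cost divided by $\mu(x)$. A randomized allocator has \textbf{\emph{worst-case expected overhead}} $f$ against an oblivious adversary if each update of each fixed sequence has expected overhead at most $f$. It is \textbf{\emph{resizable}} if it always keeps the live objects inside $[0,V/(1-\eps))$. The goal is a bound that depends on $\eps$ alone.

\paragraph*{Previous results.}
Overhead $O(\eps^{-1})$ is folklore. Kuszmaul \cite{Kuszmaul} achieved $O(\log\eps^{-1})$ for tiny objects, of size at most $\eps^4M$. For unrestricted sizes, Farach-Colton, Kuszmaul, Sheffield, and Westover \cite{FKSW} achieved $\widetilde O(\eps^{-1/2})$. Jin \cite[Theorem~1.1]{Jin} then gave a resizable allocator with worst-case expected overhead $O(\log^4\eps^{-1}\cdot(\log\log\eps^{-1})^2)$. We know of no other proof of a polylogarithmic bound.

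\subsection{Our results}

We give a simpler proof of Jin's theorem, which also removes the $\log\log$ factors.

\begin{theorem}[Section~\ref{sec:tiny}]\label{thm:main}
For every $\eps\in(0,1/2]$ and every $M$, there is a randomized resizable allocator for load factor $1-\eps$ whose worst-case expected overhead against an oblivious adversary is $O(\log^4\eps^{-1})$.
\end{theorem}

The heart of the proof is an allocator with the \textbf{\emph{prefix property}}: the live objects fill $[0,V)$ exactly.

\begin{theorem}[Section~\ref{sec:ds}]\label{thm:core}
Let $\ell\ge1$ be an integer. If all sizes are positive integers and the total live size is always less than $2^\ell$, then there is an allocator with the prefix property and worst-case expected overhead $O(\ell^4)$.
\end{theorem}

Theorem~\ref{thm:main} follows by rounding, once the tiny objects are taken care of. For these, \cite{Jin} invokes \cite{Kuszmaul,FKSW}. We include a short direct argument instead, so that no step of the proof rests on an outside result.

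\subsection{Technical overview}

\paragraph*{What we keep.}
The framework comes from \cite{FKSW,Jin}. A gap near the right end of the occupied prefix is cheap to close. Hence \cite{FKSW} fill the place of a deleted object with a substitute taken from near that end. They keep substitutes available by dividing the memory into levels of geometrically increasing size, which are rebuilt at geometrically decreasing rates. Jin \cite{Jin} makes the substitutions exact by grouping objects into \emph{bundles} of a few \emph{types}, where bundles of one type have equal total size. A type created at a high level survives the rebuilds of lower levels.

\paragraph*{What we change.}
In \cite{Jin}, \emph{every} object has a cheap substitution available at \emph{all} times. This calls for bundles with few members, all of comparable size. They are obtained through three lemmas that build on an argument of Erd\H{o}s and S\'ark\"ozy \cite{ES} and on the improved sunflower lemma \cite{ALWZ,BCW}. Each scale of sizes has its own bundles and its own counter. Three invariants then control the number of types, the sizes of the levels, and the supply of substitutes.

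We ask only that bundles be \emph{hard to hit}: a given bundle should contain a given object $x$ with probability at most $\mu(x)/T$, for a large parameter $T$. This has three consequences.
\begin{itemize}
\item Such bundles are easy to find. We sample a random subset conditioned on its most likely sum (Lemma~\ref{lem:sample}).
\item Scales are not needed. A small object may belong to a huge bundle, but only with proportionally small probability.
\item The supply of substitutes needs no invariant. We use the rightmost substitute, wherever it is, so the allocator is correct by construction.
\end{itemize}
The analysis consists of one bound on the sizes of the levels (Lemma~\ref{lem:size}) and one union bound (Lemma~\ref{lem:depth}). The price is a heavier use of randomness. The allocator of \cite{Jin} for non-tiny objects has a deterministic amortized variant, and our argument does not give one.

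\subsection{Related works}

\paragraph*{Memory (re-)allocation.}
Jin \cite{Jin} also proves an $\Omega(\log\eps^{-1})$ lower bound on the expected overhead, and rules out subpolynomial overhead with high probability. We do not revisit these results. History-independent and cost-oblivious versions of the problem are studied in \cite{NT,Kuszmaul} and \cite{BFFFG}, respectively.

\paragraph*{Spread distributions.}
Being hard to hit is a weighted, single-element form of the \emph{spread} condition used in \cite{ALWZ,FKNP}. Our choice of the most likely sum resembles the extremal choice of a core in proofs of the sunflower lemma. None of the theorems about spread distributions is needed here.

\subsection*{Paper organization}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:comb} shows how to sample bundles. Section~\ref{sec:ds} proves Theorem~\ref{thm:core}, and Section~\ref{sec:tiny} deduces Theorem~\ref{thm:main}. Section~\ref{sec:con} lists open questions.

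\section{Preliminaries}\label{sec:prelim}

\paragraph*{Notations.}
We write $\log$ for $\log_2$, and $\mu(X)=\sum_{x\in X}\mu(x)$ for a set $X$ of objects. Every insertion creates a new object. Powers of two may have negative exponents.

\paragraph*{Random thresholds.}
If $\theta$ is uniform in $[0,1)$, then for all real $u,v$,
\begin{equation}\label{eq:threshold}
\Pr\big[\lceil u+\theta\rceil\ne\lceil v+\theta\rceil\big]\le|u-v|.
\end{equation}

\paragraph*{Real locations.}
As in \cite{Kuszmaul,FKSW,Jin}, we may place objects at real locations. Since sizes are integers, rounding every location down keeps the objects disjoint. It causes no extra moves and does not lengthen the prefix in use.

\section{The combinatorial lemma}\label{sec:comb}

\begin{lemma}\label{lem:sample}
Let $T>0$ and let $\ell\ge 1$ be an integer. Let $X$ be a set of objects with positive integer sizes at most $2T$, such that $2\ell T\le\mu(X)<2^\ell$. Then there are positive integers $s,p$ with $ps\ge T$, and random disjoint sets $B_1,\dots,B_p\subseteq X$ with $\mu(B_i)=s$, such that for every $i$ and every set $D$ of objects,
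\begin{equation}\label{eq:spread}
\Pr[B_i\cap D\ne\varnothing\mid B_1,\dots,B_{i-1}]\le\mu(D)/T.
\end{equation}
\end{lemma}

\begin{proof}
Let $\lambda_x=\mu(x)/(2T)\le1$, and give each $B\subseteq X$ the weight $\prod_{x\in B}\lambda_x$. Let $F(t)$ be the total weight of the subsets with $\mu(B)=t$. Since $1+\lambda\ge2^\lambda$ on $[0,1]$,
\[
\sum_{t=0}^{2^\ell-1}F(t)=\prod_{x\in X}(1+\lambda_x)\ge2^{\mu(X)/(2T)}\ge2^\ell .
\]
As $F(0)=1$, it follows that $F$ attains its maximum at some $s>0$. Choose a random set $B$ with $\mu(B)=s$, with probability proportional to its weight. Removing $x$ from a set divides its weight by $\lambda_x$, so
\[
\Pr[x\in B]\le\frac{\lambda_xF(s-\mu(x))}{F(s)}\le\lambda_x .
\]
Thus $B$ meets any given set $D$ with probability at most $\mu(D)/(2T)$.

Let $p=\lceil T/s\rceil$. For $i=1,\dots,p$, sample $B_i$ from the distribution of $B$ conditioned on avoiding $B_1\cup\dots\cup B_{i-1}$. This union has size $(i-1)s<T$, so we are conditioning on an event of probability at least $1/2$. This at most doubles any probability, which gives \eqref{eq:spread}.
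\end{proof}

\section{The allocator}\label{sec:ds}

This section proves Theorem~\ref{thm:core}.

\subsection{Basic definitions}

\paragraph*{Levels.}
The occupied prefix is divided into \emph{levels} $\ell,\ell-1,\dots,0$, from left to right. Levels may be empty. Level $h$ has the parameter
\[T_h\coloneqq25\ell\cdot2^h.\]

\paragraph*{Bundles and types.}
Each live object is either \emph{loose} or a member of one \emph{bundle}. A bundle is stored contiguously inside one level. To \emph{unbundle} it is to declare its members loose, without moving them.

The bundles produced by one application of Lemma~\ref{lem:sample} form a \emph{type}. If this application takes place in level $g$, the type is \emph{born at} $g$. For a type $\tau$ born at $g$ with $p$ bundles, define
\[
a(\tau,h)\coloneqq p\cdot2^h/T_g\qquad\text{and}\qquad m(\tau,h)\coloneqq\lfloor6\,a(\tau,h)\rfloor .
\]
By \eqref{eq:spread}, deletions of total size $2^h$ will hit at most $a(\tau,h)$ of these bundles in expectation. A rebuild of level $h$ sends $m(\tau,h)$ of them to the right, to serve as substitutes.

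\paragraph*{Clock and ranks.}
A \emph{clock} $c$ starts at a uniformly random value in $\{0,\dots,2^\ell-1\}$. An update of $x$ advances it from $c$ to $c+\mu(x)$. The \emph{rank} of this update is the largest $j\in\{0,\dots,\ell\}$ such that $(c,c+\mu(x)]$ contains a multiple of $2^j$. For $0\le h\le\ell$, two facts are immediate.
\begin{enumerate}[label=(C\arabic*),leftmargin=3em]
\item\label{c:gap} Any run of consecutive updates of rank less than $h$ has total size less than $2^h$.
\item\label{c:prob} An update of $x$ has rank at least $h$ with probability at most $\mu(x)/2^h$.
\end{enumerate}

\subsection{Implementation}

Algorithm~\ref{alg:update} handles an update. When it finishes, the levels are laid out without gaps. The rebuilt levels $j,\dots,0$ are ordered in any way that keeps bundles contiguous, and the other levels keep their order. The prefix property therefore always holds.

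\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\textsc{Update}(x)$}\label{alg:update}
Advance the clock, and let $j$ be the rank of this update\;
\eIf{$x$ is being inserted}{
  Add $x$ to level $j$ as a loose object\;
}{
  \If{$x$ belongs to a bundle $B$}{
    Swap $B$ with the rightmost bundle of its type (possibly $B$ itself), then unbundle $B$\label{line:swap}\;
  }
  Remove $x$\label{line:remove}\;
}
\lFor{$h=j,j-1,\dots,1$}{$\rebu(h)$}
\end{algorithm}

\begin{algorithm}[ht]
\DontPrintSemicolon
\caption{$\rebu(h)$}\label{alg:rebuild}
Move the contents of levels $h-1,\dots,0$ into level $h$\;
Unbundle every bundle whose type was born at $h$ or lower\label{line:dissolve}\;
\While{the set $Y$ of loose objects of size less than $2^h$ in level $h$ has $\mu(Y)\ge2\ell T_h$}{
  Apply Lemma~\ref{lem:sample} to $Y$ with $T=T_h$, and make $B_1,\dots,B_p$ the bundles of a new type\;
}
Move the remaining set $Y$ to level $h-1$\;
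For each type $\tau$, move $m(\tau,h)$ of its bundles from level $h$ to level $h-1$ (all of them, if level $h$ has fewer)\;
\end{algorithm}

By line~\ref{line:dissolve} of Algorithm~\ref{alg:rebuild}, the existing bundles with types born at $g$ all come from the latest call to $\rebu(g)$.

\subsection{Analysis}

We first bound the sizes of the levels. The bound holds for every outcome of the random choices.

\begin{lemma}\label{lem:size}
For $0\le h\le\ell$, the total size of levels $h,\dots,0$ is always at most $8\ell T_h$. In particular, each call to $\rebu$ creates at most $8\ell$ types.
\end{lemma}

\begin{proof}
We use downward induction. The case $h=\ell$ holds because $V<2^\ell$. Let $h\ge1$, assume the bound for all $g\ge h$, and consider what a call to $\rebu(h)$ sends to level $h-1$.

The loose objects have total size less than $2\ell T_h$. Each bundle has a type born at some $g\in\{h,\dots,\ell\}$. By induction, the bundles created by the latest $\rebu(g)$ had total size at most $8\ell T_g$. At most a $6\cdot2^h/T_g$ fraction of each of these types is sent down, so each $g$ contributes at most $48\ell\cdot2^h$.

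Before the first call to $\rebu(h)$, and between two calls, the total size of levels $h-1,\dots,0$ grows only by insertions. These add less than $2^h$ by \ref{c:gap}. Hence this total size never exceeds
\[
2\ell T_h+48\ell^2\,2^h+2^h\le4\ell T_h=8\ell T_{h-1}.
\]
The second assertion follows because each type born at $h$ takes up size at least $T_h$.
\end{proof}

Next we show that a deleted object usually leaves from a low level.

\begin{lemma}\label{lem:depth}
Fix a deletion of an object $x$, and let $H$ be the level that contains $x$ at line~\ref{line:remove} of Algorithm~\ref{alg:update}. Then $\Ex[2^H]=O(\ell^2\mu(x))$.
\end{lemma}

\begin{proof}
Condition on the initial value of the clock, which fixes the times of all rebuilds. Below, ``latest'' means latest before the deletion of $x$. Let $D_h$ be the set of objects deleted after the latest $\rebu(h)$ and before $x$. (If there was no such call, level $h\ge1$ is empty and we put $D_h=\varnothing$.) Since the adversary is oblivious, $D_h$ is a fixed set, and $\mu(D_h)<2^h$ by \ref{c:gap}.

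Call a type \emph{current} if it was created by the latest $\rebu(g)$ for some $g$. Let $E(\tau,h)$ be the event that, among the bundles originally sampled for $\tau$, one contains $x$ and at least $m(\tau,h)$ others meet $D_h$. We claim that
\begin{equation}\label{eq:witness}
\text{if $H=h$ and $2^h>\mu(x)$, then $E(\tau,h)$ holds for some current type $\tau$.}
\end{equation}
Indeed, the latest $\rebu(h)$ left in level $h$ only loose objects of size at least $2^h$, and bundles of current types born at $h$ or higher. Rebuilds of lower levels do not unbundle these types. So $x$ became loose in level $h$ at line~\ref{line:swap} of Algorithm~\ref{alg:update}, in this deletion or an earlier one. At that moment its bundle $B$ was the rightmost one of its type $\tau$.

Swaps do not change the number of type-$\tau$ bundles in any level. So $\rebu(h)$ left such a bundle in level $h$, and must have sent a full $m(\tau,h)$ of them down. The number of type-$\tau$ bundles in levels $h-1,\dots,0$ then fell from $m(\tau,h)$ to zero before $B$ was unbundled. Each decrease by one was caused by deleting a member of $D_h$ from a different bundle of type $\tau$. This proves \eqref{eq:witness}.

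Now fix $1\le g\le\ell$ and $1\le r\le8\ell$. Let $\tau$ be the $r$-th type created by the latest $\rebu(g)$, if there is one, and condition on the execution up to the moment when its $p$ bundles are sampled. Write $a=a(\tau,h)$ and $m=m(\tau,h)$. Take a union bound over the indices of the $m+1$ bundles in $E(\tau,h)$, and apply \eqref{eq:spread} to them in order of index:
\[
2^h\Pr[E(\tau,h)]\le2^h\cdot\frac{p\,\mu(x)}{T_g}\binom{p-1}{m}\Big(\frac{2^h}{T_g}\Big)^{m}
\le\mu(x)\cdot a\cdot\frac{a^m}{m!}\le\mu(x)\cdot a\,2^{1-6a}.
\]
The last step uses $6a<m+1$ and $(m+1)^m\le e^mm!$, which give $a^m/m!\le(e/6)^m\le2^{-m}\le2^{1-6a}$.

Since $a$ doubles when $h$ increases by one, the right-hand side sums to $O(\mu(x))$ over all $h$. By Lemma~\ref{lem:size}, the $8\ell^2$ pairs $(g,r)$ account for all current types. So \eqref{eq:witness} gives $\Ex[2^H]\le\mu(x)+8\ell^2\cdot O(\mu(x))$.
\end{proof}

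\begin{proof}[Proof of Theorem~\ref{thm:core}]
Consider an update of $x$ with rank $j$, and put $H=0$ if it is an insertion. It moves only objects of levels $\max\{j,H\},\dots,0$, and possibly the bundle that is swapped with $B$. That bundle has the same size as $B$, which lies in level $H$ after the swap. By Lemma~\ref{lem:size}, the cost is $O(\ell^2(2^j+2^H))$. We have $\Ex[2^j]\le(\ell+1)\mu(x)$ by \ref{c:prob}, and $\Ex[2^H]=O(\ell^2\mu(x))$ by Lemma~\ref{lem:depth}. The expected cost is therefore $O(\ell^4\mu(x))$.
\end{proof}

\section{Tiny objects and resizability}\label{sec:tiny}

Theorem~\ref{thm:core} already gives overhead $O(\log^4M)$, even for a full memory. To remove the dependence on $M$, we store tiny objects in \emph{pages}, and treat each page as one object. The next lemma is essentially Kuszmaul's result \cite{Kuszmaul}, and the idea of combining it with an allocator for larger objects is from \cite{FKSW}. Sizes are rescaled here, so they need not be integers.

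\begin{lemma}\label{lem:pages}
Let $\delta\le1/4$ be a power of two, and let $\eta>0$. Suppose that all sizes lie in $[\eta,\delta^3]$ and that the total live size $V$ is at most $1$. Then the objects can be kept in a changing set of pages, each of length $\delta$, so that the following hold with absolute implied constants.
\begin{enumerate}[label=(\roman*)]
\item The pages have total length at most $V+O(\delta)$.
\item An update of $x$ opens or closes at most one page, and does so with probability $O(\mu(x)/\delta)$.
\item The objects that this update moves within or between pages have expected total size $O(\mu(x)\log\delta^{-1})$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} assuming Lemma~\ref{lem:pages}]
Let $\delta=\Theta(\eps)$ be a sufficiently small power of two.

First suppose that we know an upper bound $U$ on $V$, and rescale so that it equals $1$. Put the objects of size at most $\delta^3$ into pages by Lemma~\ref{lem:pages}, with $\eta=1/U$. Round the size of every other object up to a multiple of $\delta^4$, which increases it by a factor of at most $1+\delta$. Allocate these objects and the pages by Theorem~\ref{thm:core}, with $\delta^4$ as the unit of size and $\ell=O(\log\delta^{-1})$. That allocator receives an update sequence that is independent of its own random choices. So an update of $x$ has expected cost $O(\mu(x)\log^4\delta^{-1})$; for tiny $x$ this uses (ii) and (iii). In the original units, the prefix in use has length at most $V+O(\delta U)$.

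Now pick $\theta\in[0,1)$ uniformly at the start, and maintain $U\coloneqq2^{\lceil\log V+\theta\rceil}$, with $U=0$ when $V=0$. Then $V\le U\le4V$. Whenever $U$ changes, simulate the insertion of all live objects into a fresh copy of the allocator above, and move them directly to the resulting locations. Given $\theta$, each copy receives a fixed update sequence, so only the cost of these restarts remains to be bounded.

Consider an update of $x$, and let $W$ be the larger of the total live sizes before and after it. A restart costs at most $W$, and it has probability at most $2\mu(x)/W$. This is trivial if $\mu(x)\ge W/2$. Otherwise it follows from \eqref{eq:threshold}, because $-\log(1-z)\le2z$ on $[0,1/2]$. So restarts add at most $2$ to the expected overhead.

Finally, the prefix in use has length at most $(1+O(\delta))V\le V/(1-\eps)\le M$. The allocator is therefore resizable and stays within the memory.
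\end{proof}

It remains to prove Lemma~\ref{lem:pages}. Following \cite{Kuszmaul}, we pass through power-of-two sizes and let long blocks evict short ones. A \emph{slab} is a block $y$ whose length $|y|\le\delta$ is a power of two. It is always stored inside one page, at an offset that is a multiple of $|y|$.

\begin{lemma}\label{lem:evict}
Let $\mathcal S$ be a finite set of slabs whose total length is at least $\delta$ less than that of the pages. For $y\in\mathcal S$, let $A(y)$ be $\delta$ plus the total length of the slabs in $\mathcal S$ shorter than $y$. If some slabs of $\mathcal S$ are already stored, then any other $y\in\mathcal S$ can be added by placing or moving slabs of total length at most
\[w(y)\coloneqq|y|\big(1+\ln(A(y)/\delta)\big).\]
\end{lemma}

\begin{proof}
We use induction on $|y|$. Cut the pages into cells of length $|y|$. The cells not covered by a stored slab of length at least $|y|$ have total length at least $A(y)$. Every shorter stored slab lies inside one of these cells.

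Imagine the slabs of $\mathcal S$ shorter than $y$ laid along $[\delta,A(y)]$ in order of increasing length. Each such slab $z$ starts at or after $A(z)$, so
\[
\sum_{|z|<|y|}w(z)\le\int_\delta^{A(y)}\big(1+\ln(u/\delta)\big)\,du=A(y)\ln(A(y)/\delta).
\]
By averaging, the slabs in one of these cells have total $w$-value at most $|y|\ln(A(y)/\delta)=w(y)-|y|$. Evict them, put $y$ in the cell, and add them back one at a time by induction.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:pages}]
Pick $\theta_1,\theta_2\in[0,1)$ uniformly and independently.

\emph{Objects into slabs.}
Round each size in $(\sigma/2,\sigma]$, where $\sigma\le\delta^3$ is a power of two, up to a multiple $t$ of $\delta\sigma$. This loses a factor of at most $1+2\delta$. There are at most $1/\delta$ values of $t$ for each $\sigma$, and finitely many in all since $\sigma\ge\eta$. Objects of rounded size $t$ get their own slabs of length $\sigma/\delta$. Each such slab has $n_t=\lfloor\sigma/(\delta t)\rfloor$ places for objects, which fill at least a $1-\delta$ fraction of it.

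When $N_t$ such objects are live, we keep $\lceil N_t/n_t+\theta_1\rceil$ slabs for them and use the first $N_t$ places. On a deletion, the last object fills the hole. The total length $S$ of all slabs satisfies
\[
S\le\frac{1+2\delta}{1-\delta}\,V+\sum_{\sigma\le\delta^3}\frac1\delta\cdot\frac{2\sigma}{\delta}=V+O(\delta).
\]
An update of $x$ opens or closes at most one empty slab, of length $O(n_tt)$. By \eqref{eq:threshold} it does so with probability at most $1/n_t$. Hence the absolute change $\Delta$ in $S$ has $\Ex[\Delta]=O(\mu(x))$.

\emph{Slabs into pages.}
We keep $\lceil S/\delta+\theta_2\rceil+1$ pages. (The initial slabs and pages hold no objects, so setting them up is free.) Their total length lies between $S+\delta$ and $S+3\delta$. This gives (i), and it lets us apply Lemma~\ref{lem:evict} with $w(y)=O(|y|\log\delta^{-1})$. Given $\theta_1$, the number of pages changes with probability at most $\Delta/\delta$, and by at most one. This gives (ii).

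To open a slab, we first open a page if one is due, and then apply Lemma~\ref{lem:evict}, at cost $O(\Delta\log\delta^{-1})$. To close a slab, we remove it. If a page must then be closed, we add the slabs of the newest page to the other pages by Lemma~\ref{lem:evict}, at cost $O(\delta\log\delta^{-1})$. Taking expectations gives (iii).
\end{proof}

\section{Conclusion and open questions}\label{sec:con}

The only additive fact behind Theorem~\ref{thm:core} is that the live objects have at most $2^\ell$ distinct subset sums. We end with two questions.

\paragraph*{Closing the gap.}
The best known lower bound is still $\Omega(\log\eps^{-1})$ \cite{Jin}. In our allocator the rebuilds contribute only $O(\ell^3)$ to the overhead. The fourth power comes from Lemma~\ref{lem:depth}, which charges $O(\mu(x))$ to each of the $O(\ell^2)$ current types. Can the bundles be sampled so that this charge is smaller?

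\paragraph*{Adaptive adversaries.}
An adversary who sees the memory could keep deleting small members of large bundles. Is there an equally short proof of a comparable amortized bound against such an adversary?

\end{document}
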